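\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\cc}{\mathbf c}
\newcommand{\q}{\mathbf q}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\PMod}{\operatorname{PMod}}

\begin{document}

\title[Finite mutation type over arbitrary semifields]{Cluster algebras of finite mutation type\\ over arbitrary semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify mutation-finite cluster algebras with coefficients in an arbitrary semifield, and give the answer in every seed. This extends the classification of Felikson and Tumarkin, which covers coefficients of geometric type.
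\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The coefficients of a cluster algebra belong to a semifield $(\PP,\oplus,\cdot)$, see~\cite{FZ4}. The algebra is determined by a {\em Y-seed} $(\y,B)$, where $B$ is a skew-symmetrizable integer $n\times n$ matrix and $\y\in\PP^n$. We call the algebra {\em mutation-finite} if mutations produce only finitely many Y-seeds from $(\y,B)$. For a tropical semifield $\PP$ (geometric type) a Y-seed is an extended exchange matrix, and this is the usual notion.

Mutation-finite matrices $B$ were found in~\cite{FeSTu1,FeSTu2}. Felikson and Tumarkin~\cite{FeTu} then determined which coefficients of geometric type can be added to them. For affine types their answer is given in seeds with an arrow of weight $4$; Reading and Stella~\cite{RS} recently restated it for all affine seeds, using the imaginary wall. For surfaces and orbifolds the answer in~\cite{FeTu} is given in terms of laminations, and is converted into conditions on the coefficients for one standard triangulation.

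Here we solve the problem for all semifields, with explicit conditions on the coefficients in every seed. It is enough to consider matrices with connected diagram.

\begin{definition}
A tuple $\y\in\PP^n$ is {\em admissible} for $B$ if the mutation class of $(\y,B)$ is finite. An element $p\in\PP$ is {\em negligible} if $1\oplus p=1$, and $N$ denotes the set of negligible elements. We write $2=1\oplus1$, and call $\PP$ {\em idempotent} if $2=1$.
\end{definition}

In the tropical semifield $\Trop(t)$, where $t^a\oplus t^b=t^{\min(a,b)}$, the tuple $y_j=t^{a_j}$ encodes a coefficient row $(a_j)$, and $t^a$ is negligible when $a\ge0$. (The vector $\boldsymbol b$ of~\cite{FeTu} is $(-a_j)$. Unlike~\cite{FeTu}, we allow the zero row.) The semifield $\R_{>0}$ has no negligible elements. An intermediate example is the semifield of leading terms $ct^a$, with $c>0$ and $a\in\Z$, where a sum keeps only its part of lowest degree. It is not idempotent, and $ct^a$ is negligible when $a>0$.

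Our starting point is the following version of the annulus property of~\cite{FeTu}.

\begin{definition}
Let $i\to j$ be an arrow of weight $4$, so that $b_{ij}>0$ and $b_{ij}b_{ji}=-4$. A tuple $\y$ has the {\em annulus property} at this arrow if
$$y_i\in N,\qquad y_j^{-1}\in N,\qquad y_i^{b_{ij}}y_j^2=1.$$
\end{definition}

This property is always necessary for admissibility. In affine type it is also sufficient, and it can be tested from any other seed.

\begin{prop}[Theorem~\ref{t_aff}]
To every $B$ of affine type one can assign, by an explicit recursion, a vector $\delta\in\Z^n$ and a Laurent polynomial $F$ with positive coefficients such that, over any semifield, $\y$ is admissible if and only if
\begin{equation}\label{dF}
\y^\delta=1,\qquad F(\y)=2.
\end{equation}
\end{prop}

Next we consider surfaces and orbifolds. As in~\cite{FeSTTu}, a {\em feature} is a boundary component, a puncture or an orbifold point. We call a surface or orbifold {\em large} unless it is a sphere with at most three features. Apart from finite and affine types, only three families are not large: once-punctured annuli, annuli with one orbifold point, and pairs of pants.

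We decompose an arbitrary ideal triangulation into {\em strips}. The {\em strip conditions} (Definition~\ref{d_strip}) say, in the simplest case, that the product of the coefficients along each strip is $1$, and that every partial product or its inverse is negligible, according to the direction of the next arrow.

\begin{prop}[Theorems~\ref{t_small} and~\ref{t_large}]
For a pair of pants or an annulus with one orbifold point, admissibility is equivalent to the strip conditions. For a large surface or orbifold, it is equivalent to the strip conditions together with idempotency of $\PP$.
\end{prop}

Together with the remaining types, this gives the main result.

\begin{theorem}\label{main}
Let $B$ be a mutation-finite skew-symmetrizable matrix with connected diagram, let $\PP$ be any semifield, and let $\y\in\PP^n$.
\begin{itemize}
\item[(1)] If $B$ is of finite type, then $\y$ is admissible.
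\item[(2)] If $B$ is of affine type, then $\y$ is admissible if and only if~\eqref{dF} holds.
\item[(3)] If $B$ comes from a once-punctured annulus, then $\y$ is admissible if and only if~\eqref{dF} holds for two pairs $(\delta,F)$, one for each boundary component.
\item[(4)] If $B$ comes from a pair of pants or an annulus with one orbifold point, then $\y$ is admissible if and only if it satisfies the strip conditions.
\item[(5)] If $B$ comes from a large surface or orbifold, then $\y$ is admissible if and only if $\PP$ is idempotent and $\y$ satisfies the strip conditions.
\item[(6)] If $B$ is of type $X_6$, then $\y$ is admissible if and only if $\PP$ is idempotent and $y_j=p^{a_j}$ for some $p\in N$, where $(a_j)$ is the row defined in Section~\ref{s_exc}.
\item[(7)] In all other cases, $\y$ is admissible if and only if $\PP$ is idempotent and $\y=(1,\dots,1)$.
\end{itemize}
\end{theorem}

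Part (1) is due to Fomin and Zelevinsky~\cite{FZ2}. The only theorem of~\cite{FeTu} that we use without proof is the one on extended affine types.

Theorem~\ref{main} also adds to what is known in geometric type. Parts (4) and (5) give linear equations and inequalities for every triangulation. Part (3) produces admissible rows that are missing from the list in~\cite{FeTu}, see Remark~\ref{r_missing}.

The classification has two consequences whose statements do not involve types. Both are proved in Section~\ref{s_cor}.

\begin{cor}\label{c_mon}
For every $B$ as in Theorem~\ref{main} there are finite sets $I_0,I_+\subset\Z^n$ such that, over any semifield, $\y$ is admissible if and only if $\y^e=1$ for $e\in I_0$ and $\y^e\in N$ for $e\in I_+$. In particular, componentwise products of admissible tuples are admissible, and the admissible coefficient rows are the integer points of a convex polyhedral cone.
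\end{cor}

\begin{cor}\label{c_growth}
A matrix of size $n\ge3$ with connected diagram has an admissible tuple over some non-idempotent semifield if and only if its cluster algebra has polynomial growth.
\end{cor}

Section~\ref{s_back} collects the known results we need, and Section~\ref{s_semi} contains the lemmas on semifields. The annulus property is derived in Section~\ref{s_rk2}. Section~\ref{s_aff} deals with affine types and once-punctured annuli, Section~\ref{s_surf} with the other surfaces and orbifolds, and Section~\ref{s_exc} with the exceptional classes.

\section{Background}\label{s_back}

\subsection{Y-seed mutation}

A {\em semifield} is an abelian multiplicative group with a commutative and associative addition $\oplus$ over which multiplication distributes. Its multiplicative group is torsion-free~\cite[Section~5]{FZ1}. An identity between subtraction-free rational expressions that holds in $\R_{>0}$ holds in every semifield.

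Put $[x]_+=\max(x,0)$ and $\y^e=\prod y_j^{e_j}$. The mutation $\mu_k$ changes the signs in row and column $k$ of $B$, adds $\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ to every other entry $b_{ij}$, and acts on $\y$ by
\begin{equation}\label{mut}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[\eta b_{kj}]_+}(1\oplus y_k^{\eta})^{-b_{kj}}\quad(j\ne k).
\end{equation}
The result is the same for both signs $\eta=\pm1$. The {\em diagram} of $B$ has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. We write $i\Rightarrow j$ if $b_{ij}=-b_{ji}=2$. Admissibility is preserved by restriction to a full subdiagram and by homomorphisms of semifields.

\subsection{Classification and growth}

By~\cite{FeSTu1,FeSTu2,FeSTu3}, a mutation-finite matrix with connected diagram has size $2$, or comes from a surface or orbifold, or is of finite type, affine type, type $X_6$ or $X_7$, or one of the {\em extended affine} types
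$$E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ F_4^{(*,+)},\ F_4^{(*,*)},\ G_2^{(*,+)},\ G_2^{(*,*)}.$$
For $n\ge3$ all its weights are at most $4$, and its mutation class contains an arrow of weight $4$ unless it is of finite type~\cite{FZ2}.

The growth of a cluster algebra is that of the number of seeds within a given distance from the initial one.

\begin{theorem}[\cite{FeSTTu}]\label{growth}
For any choice of coefficients, cluster algebras of affine type have linear growth. For a connected diagram with $n\ge3$, the growth is polynomial in cases {\rm(1)--(4)} of Theorem~\ref{main} and exponential otherwise.
\end{theorem}

\subsection{Triangulations and laminations}

We refer to~\cite{FST,FT,FeSTu3} for this subsection. Let $S$ be a marked oriented surface, possibly with orbifold points. We draw each pending arc as a loop around its orbifold point. An ideal triangulation $T$ then cuts $S$ into triangles and monogons, with one orbifold point in each monogon. A {\em side} is an arc or a boundary segment.

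For a pending arc $i$, the pair $(\alpha_i,\beta_i)$ is $(1,2)$ or $(2,1)$, depending on the weight of the orbifold point. For other sides $\alpha_i=\beta_i=1$. If $r$ is the folded side of a self-folded triangle with loop $\ell$, put $\pi(r)=\ell$; for other sides put $\pi(i)=i$. For a triangle $\Delta$ that is not self-folded, let $b^\Delta_{ij}=-b^\Delta_{ji}=1$ if side $j$ follows side $i$ clockwise. All other $b^\Delta_{ij}$ are zero. The matrix $B(T)$ has entries
$$b_{ij}=\alpha_i\beta_j\sum_\Delta b^\Delta_{\pi(i)\pi(j)}.$$
Let $\PMod(S)$ be the mapping class group that fixes the boundary, the punctures and the orbifold points. We use four facts.

\smallskip\noindent
{\bf (T1)} Flips correspond to mutations and connect any two ideal triangulations. Every matrix in the mutation class is $B(T)$ for an ideal triangulation $T$.

\smallskip\noindent
{\bf (T2)} The Y-seed reached by a sequence of flips depends only on the resulting tagged triangulation (\cite[Theorem~6.1]{FT}, \cite[Section~9]{FeSTu3}, \cite[Theorem~4.6]{FZ4}). There are finitely many tagged triangulations modulo $\PMod(S)$. Consequently $\PMod(S)$ acts on the tuples $\y$, and a tuple is admissible if and only if its orbit is finite.

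\smallskip\noindent
{\bf (T3)} Suppose that an element $\lambda_i\in\PP$ is assigned to every side $i$ in $S$, so that each flip $k\mapsto k'$ of an ideal triangulation satisfies the {\em Ptolemy relation}
\begin{equation}\label{ptol}
\lambda_k\lambda_{k'}=\lambda_a\lambda_c\oplus\lambda_b\lambda_d\qquad\text{or}\qquad
\lambda_k\lambda_{k'}=(\lambda_a^{\beta_k}\oplus\lambda_b^{\beta_k})^{\alpha_k}.
\end{equation}
The first relation is for a quadrilateral with consecutive sides $a,b,c,d$, and the second is for a pending arc in a digon with sides $a,b$. Then the tuples
\begin{equation}\label{cross}
y_j(T)=\prod_\Delta\ \prod_{i\text{ a side of }\Delta}\lambda_i^{\,\beta_jb^\Delta_{i\pi(j)}}
\end{equation}
change under flips by~\eqref{mut}. Indeed, it suffices to check this in $\R_{>0}$. Put $x_i=\lambda_i^{1/\alpha_i}$, except that $x_\ell=\lambda_\ell/\lambda_r$ in a self-folded triangle. Then~\eqref{ptol} are the exchange relations with boundary coefficients and $y_j(T)=\prod x_i^{b_{ij}}$, so \cite[Proposition~3.9]{FZ4} applies.

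\smallskip\noindent
{\bf (T4)} On a surface without orbifold points, shear coordinates give a bijection between integral laminations and $\Z^n$. Under flips they change as a coefficient row~\cite[Theorems~13.5 and~13.6]{FT}.

\section{Semifields}\label{s_semi}

Write $a\le b$ if $a=b$ or $a\oplus c=b$ for some $c$. This relation is transitive and compatible with both operations. The next lemma will often be used without reference.

\begin{lemma}\label{l_N}
\begin{itemize}
\item[(a)] The set $N$ is closed under sums and products.
\item[(b)] If $b\in N$ and $a\le mb$ for a positive integer $m$, then $a\in N$. In particular, $2N=N$.
\item[(c)] If $\prod_i(1\oplus a_i)=1$, then all $a_i\in N$.
\item[(d)] If $a,a^{-1}\in N$, then $a=1$ and $\PP$ is idempotent.
\end{itemize}
\end{lemma}

\begin{proof}
For $a,b\in N$ we have $1\oplus a\oplus b=1$ and $1\oplus ab=1\oplus a\oplus ab=1\oplus a=1$, which proves (a). In (b) we may therefore take $m=1$ and $b=a\oplus c$. Then
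$$1\oplus a=\frac ab\oplus\frac cb\oplus a=\frac ab(1\oplus b)\oplus\frac cb=1.$$
Part (c) follows from (b) by expanding the product. Finally, in (d) we have $a=a(1\oplus a^{-1})=a\oplus1=1$, so $1\in N$.
\end{proof}

Call $a$ and $b$ equivalent if $a\le mb$ and $b\le ma$ for some $m$. This is a congruence, and the quotient $\overline\PP$ is an idempotent semifield, possibly with one element. By Lemma~\ref{l_N}(b),
\begin{equation}\label{idem}
\text{if some $a\in N$ has image $1$ in $\overline\PP$, then $\PP$ is idempotent.}
\end{equation}

Idempotent semifields are controlled by $\Trop(t)$. The argument is classical for lattice-ordered groups, cf.~\cite{W}.

\begin{lemma}\label{l_transfer}
Fix $B$, and let $P,P'$ be subtraction-free rational expressions. If $P(\y)=P'(\y)$ for all admissible tuples over $\Trop(t)$, then the same is true over any idempotent semifield.
\end{lemma}

\begin{proof}
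Let $\y$ be admissible over an idempotent $\PP$, with $P(\y)\ne P'(\y)$. Mutations define an action of the free product of $n$ copies of $\Z_2$ on Y-seeds. The stabilizer of $(\y,B)$ has finite index, so it is generated by finitely many words $w_1,\dots,w_r$. A tuple over any semifield that is fixed by these words is admissible.

The semifield $\PP$ is an abelian lattice-ordered group with meet $\oplus$, so it embeds in a product of totally ordered groups~\cite[Chapter~XIII]{Bi}. Project to a factor in which $P(\y)\ne P'(\y)$, and write this factor additively. Evaluate $w_1(\y),\dots,w_r(\y),P(\y),P'(\y)$, and record the outcome of every comparison needed to take a minimum. Record also the equalities $w_i(\y)=\y$ and the sign of $P(\y)-P'(\y)$.

We get a finite system of homogeneous linear equations and strict inequalities with integer coefficients. If it had no rational solution, then by Farkas' lemma an integer combination of its conditions would give $0>0$, which is impossible in an ordered group. So it has an integer solution. This is an admissible tuple over $\Trop(t)$ with $P\ne P'$.
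\end{proof}

\section{Rank 2 diagrams and the annulus property}\label{s_rk2}

\begin{theorem}\label{t_rk2}
Let $n=2$, $b_{12}=b>0$ and $b_{21}=-c$.
\begin{itemize}
\item[(1)] If $bc=4$, then $\y$ is admissible if and only if it has the annulus property.
\item[(2)] If $bc>4$, then $\y$ is admissible if and only if $\PP$ is idempotent and $\y=(1,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\y$ be admissible. Apply $\mu_1,\mu_2,\mu_1,\dots$, and let $z_m$ be the coefficient at the vertex about to be mutated at step $m$. Thus $z_1=y_1$. With $z_0=y_2^{-1}$ we have
\begin{equation}\label{rec}
z_{m-1}z_{m+1}=\Big(\frac{z_m}{1\oplus z_m}\Big)^{b_m},
\end{equation}
where $b_m=b$ for odd $m$ and $b_m=c$ for even $m$. The sequence is periodic; fix an even period. Let $P$ and $U$ be the products of $z_m$ and of $1\oplus z_m$ over the odd $m$ in a period. Let $Q$ and $V$ be the same products over the even $m$. Then $Q^2=(P/U)^b$ and $P^2=(Q/V)^c$, whence
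$$(U/P)^{bc-4}\,U^4\,V^{2c}=1.$$
Here $U/P$ is the product of $1\oplus z_m^{-1}$ over odd $m$. By Lemma~\ref{l_N}(c), all $z_m$ are negligible.

If $bc>4$, we also get $z_m^{-1}\in N$ for odd $m$, and by symmetry for even $m$. Lemma~\ref{l_N}(d) gives the condition in (2). That condition is clearly sufficient.

Let $bc=4$. Now~\eqref{rec} reads $z_{m-1}z_{m+1}=z_m^{b_m}$, and so $z_{m-2}z_m^2z_{m+2}=z_m^4$. Hence $z_{m+2}/z_m$ is the same for all even $m$. By periodicity this ratio is a torsion element, so it equals $1$. Therefore $z_0^2=z_1^b$, and the annulus property holds.

Conversely, assume the annulus property. Then $\mu_1$ takes $\y$ to $(y_1^{-1},y_2^{-1})$. This tuple has the annulus property at the arrow $2\to1$, because $(y_2^cy_1^2)^2=(y_1^by_2^2)^c=1$. So $\mu_2\mu_1$ fixes the Y-seed.
\end{proof}

\begin{lemma}\label{l_twist}
Let $B$ be mutation-finite, and let $i\to j$ be an arrow of weight $4$. Then $b_{li}\ge0$ and $2b_{lj}=-b_{ij}b_{li}$ for all $l\ne i,j$. If $\y$ has the annulus property at this arrow, then $\mu_j\mu_i$ fixes $(\y,B)$.
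\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{t_rk2} for the coefficient row $(b_{li},b_{lj})$. It shows that $\mu_i$ changes the sign of each entry of $B$ with an index in $\{i,j\}$ and keeps the other entries. Since $b_{il}\le0$ and $y_i\in N$, it also keeps $y_l$ for $l\ne i,j$. As above, it inverts $y_i$ and $y_j$. The same reasoning then applies to $\mu_j$.
\end{proof}

\begin{lemma}\label{l_cycle}
Suppose that a full subdiagram consists of arrows $0\to1\to\dots\to m$ and $0\to m$, all of weight $1$. (For $m=1$ we mean $0\Rightarrow1$.) If $\y$ is admissible, then $y_0\cdots y_m=1$, and $y_0\cdots y_j\in N$ for $j<m$.
\end{lemma}

\begin{proof}
For $m=1$ this is the annulus property. For $m>1$, mutate at $1$ and delete this vertex. The result is a shorter cycle of the same kind, with $y_0'=y_0\oplus y_0y_1$, $y_0'y_2'=y_0y_1y_2$ and $y_j'=y_j$ for $j>2$. Now use induction and Lemma~\ref{l_N}(b).
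\end{proof}

\section{Diagrams of affine type and once-punctured annuli}\label{s_aff}

\subsection{The annulus property in other seeds}

Consider a mutation-finite matrix with an arrow $1\to2$ of weight $4$. By Theorem~\ref{t_rk2}, the annulus property for these two vertices is invariant under $\mu_1$. Applying $\mu_1$ and exchanging the labels if necessary, we may assume that $b_{12}=2h$ with $h\in\{1,2\}$. In this initial seed put
$$\delta=(h,1,0,\dots,0),\qquad F(\uu)=(1+u_1)^h+u_1^hu_2,$$
where $\uu\in\R_{>0}^n$. We transport the pair $(\delta,F)$ along any sequence of mutations as follows. For the mutation $\mu_k\colon(\uu,B)\mapsto(\uu',B')$, let $\sigma=(B\delta)_k$. Take $\eta=1$ if $\sigma\ge0$, and $\eta=-1$ otherwise. Let $E$ be the linear involution of $\Z^n$ that replaces the coordinate $e_k$ of a vector $e$ by $-e_k+\sum_j[\eta b_{kj}]_+e_j$. Set
\begin{equation}\label{recF}
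\delta'=E\delta,\qquad F'(\uu')=F(\uu)\,(1+u_k^\eta)^{-\sigma/2}.
\end{equation}
By~\eqref{mut}, $(\uu')^e=\uu^{Ee}(1+u_k^\eta)^{-(Be)_k}$. In particular,
\begin{equation}\label{recd}
(\uu')^{\delta'}=\uu^\delta(1+u_k^\eta)^{-\sigma}.
\end{equation}
So $\theta=\uu^{-\delta/2}F(\uu)$ is the same function in all seeds.

For example, the cycle of Lemma~\ref{l_cycle} has $\delta=(1,\dots,1)$ and $F=1+u_0+u_0u_1+\dots+u_0\cdots u_m$. In rank $2$ the function $\theta$ is, up to a change of variables, the distinguished element studied in~\cite{SZ}. For the vector $\delta$ in affine type, compare~\cite{RRS}.

\begin{prop}\label{p_F}
In every seed, $F$ is a Laurent polynomial with positive integer coefficients. Over any semifield, conditions~\eqref{dF} hold in a given seed if and only if the initial seed has the annulus property at $1\to2$.
\end{prop}

We first prove positivity, by finding $\theta$ inside a cluster variable of a larger cluster algebra. Identity~\eqref{z} below is modelled on the generalized exchange relations of~\cite{ChS}.

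\begin{lemma}\label{l_pos}
In the variables of any seed, $\theta$ is a monomial with exponents in $\frac12\Z$ times a Laurent polynomial with positive integer coefficients.
\end{lemma}

\begin{proof}
Add an index $0$ to the initial matrix, with $b_{01}=b_{20}=1$, $b_{10}=b_{02}=-h$, and all other new entries zero. The new matrix is skew-symmetrizable. Consider its cluster algebra with cluster $x_0,\dots,x_n$ and principal coefficients $q_0,\dots,q_n$. Put $\hat y_j=q_j\prod_ix_i^{b_{ij}}$ and $M=\prod_{l\ge3}x_l^{b_{l1}}$. By Lemma~\ref{l_twist}, the exponents of $M$ are non-negative, and
$$\hat y_0=q_0x_2x_1^{-h},\qquad \hat y_1=q_1x_0Mx_2^{-2/h},\qquad \hat y_2=q_2x_1^{2h}(x_0M)^{-h}.$$
The mutation $\mu_0$ gives $x_0'=(x_1^h+q_0x_2)/x_0$. If $h=1$, continue with $\mu_1,\mu_2$ to get
$$x_1'=\frac{x_2x_0'+q_0q_1M}{x_1},\qquad z=\frac{x_1'+q_0q_1q_2x_0'}{x_2}.$$
If $h=2$, continue with $\mu_1,\mu_2,\mu_0$ to get
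$$x_1'=\frac{x_0'+q_0q_1M}{x_1},\qquad x_2'=\frac{M^2+q_2(x_0')^2}{x_2},\qquad z=\frac{(x_1')^2+q_0q_1^2x_2'}{x_0'}.$$
Write $\hat\y=(\hat y_1,\dots,\hat y_n)$ and $\q=(q_1,\dots,q_n)$. In both cases, substitution gives
\begin{equation}\label{z}
x_0z=1+\hat y_0F(\hat\y)+\hat y_0^2\hat\y^\delta=1+q_0\,\q^{\delta/2}\theta(\hat\y)+q_0^2\q^\delta.
\end{equation}

Now apply any sequence of mutations with indices in $\{1,\dots,n\}$ to the initial seed. These mutations keep $x_0$, and their exchange relations do not contain $q_0$. Cluster variables are Laurent polynomials with positive coefficients in every cluster~\cite{GHKK}. Apply this to $z$ and take the coefficient of $q_0$ in~\eqref{z}. We see that $\q^{\delta/2}\theta(\hat\y)$ is a positive Laurent polynomial in $\q$ and the new cluster.

Set all variables of the new cluster equal to $1$. The tuple $\hat\y$ mutates by~\eqref{mut}, and its new entries become the monomials in $\q$ whose exponents are the $c$-vectors. By sign-coherence~\cite{GHKK}, these form a basis of $\Z^n$. Hence the $q_i$ are Laurent monomials in the new entries of $\hat\y$, and the lemma follows.
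\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_F}]
Choose a positive diagonal matrix $D$ with $DB$ skew-symmetric. In each seed define $\deg\uu^e=e^TDB\delta$. Then $\deg\uu^\delta=0$, and $\deg u_k$ has the sign of $\sigma=(B\delta)_k$. Matrix mutation can be written as $DB'=E^TDBE$, so $\deg(\uu')^e=\deg\uu^{Ee}$.

\medskip\noindent
{\bf The shape of $F$.} We claim that in every seed
\begin{equation}\label{shape}
F=1+\uu^\delta+G,
\end{equation}
where $G$ is a sum of Laurent monomials of positive degree. This is true in the initial seed. Assume it for $F$, put $u_j=c_js^{\deg u_j}$ with $c_j>0$, and let $s\to+0$. Then $F(\uu)\to1+\cc^\delta$.

If $\sigma\ne0$, then $u_k^\eta\to0$. If $\sigma=0$, then $u_k=c_k$. In both cases $u_j's^{-\deg u_j'}$ tends to a positive number $c_j'$, and $\cc\mapsto\cc'$ is a bijection of $\R_{>0}^n$: it is the monomial map given by $E$ in the first case, and $\mu_k$ in the second. By~\eqref{recF} and~\eqref{recd}, $F'(\uu')\to1+(\cc')^{\delta'}$.

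By Lemma~\ref{l_pos}, $F'$ is a finite sum of monomials. The limit shows that none of them has negative degree, and that the part of degree zero is $1+(\uu')^{\delta'}$. All exponent vectors in $F'$ are congruent modulo $\Z^n$, so they are integral. This proves~\eqref{shape}. It also follows from~\eqref{recF} that $\sigma$ is even.

\medskip\noindent
{\bf A term of $G$.} Let $\sigma>0$, so that $F=(1+u_k)^{\sigma/2}F'$. A monomial in $\uu'$ has the same exponents in $u_j$ as in $u_j'$ for $j\ne k$. So the part of $F$ that depends only on $u_k$ is $(1+u_k)^{\sigma/2}$ times the part of $F'$ that depends only on $u_k'=u_k^{-1}$. The latter has positive coefficients and contains $1$. Hence $u_k$ is a term of $G$.

If $\sigma<0$, we apply the same argument to
$$F/\uu^\delta=(1+u_k^{-1})^{-\sigma/2}\,F'/(\uu')^{\delta'}$$
and find that $\uu^\delta u_k^{-1}$ is a term of $G$.

\medskip\noindent
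{\bf Invariance of~\eqref{dF}.} By~\eqref{shape} and Lemma~\ref{l_N}, conditions~\eqref{dF} are equivalent to
\begin{equation}\label{mon}
\y^\delta=1,\qquad \y^e\in N\ \text{ for every term $\uu^e$ of $G$.}
\end{equation}
Assume that they hold. If $\sigma\ne0$, the previous step gives $y_k^\eta\in N$. So for every value of $\sigma$, the identities~\eqref{recF} and~\eqref{recd} give $F'(\y')=F(\y)$ and $(\y')^{\delta'}=\y^\delta$. Thus~\eqref{dF} passes from any seed to its neighbours. Since $(B'\delta')_k=-\sigma$, a second mutation at $k$ restores $(\delta,F)$, so the implication goes both ways. In the initial seed, \eqref{mon} says that $y_1^hy_2=1$ and $y_1\in N$, which is the annulus property.
\end{proof}

\subsection{Affine mutation classes}

In each affine class we choose a diagram with an arrow of weight $4$, and define $(\delta,F)$ on the whole class by~\eqref{recF}, using any mutation sequences.

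\begin{theorem}\label{t_aff}
Let $B$ be of affine type. Then $\y$ is admissible if and only if~\eqref{dF} holds. If $B$ has an arrow of weight $4$, this is equivalent to the annulus property at that arrow.
\end{theorem}

\begin{proof}
By Proposition~\ref{p_F} and Theorem~\ref{t_rk2}, we only need to show that the annulus property at an arrow $i\to j$ implies admissibility.

Let $\Gamma$ be the group of subtraction-free transformations of $\y$ given by the mutation sequences that preserve $B$. Since $B$ is mutation-finite, $\Gamma$ is finitely generated, and $\y$ is admissible if and only if its $\Gamma$-orbit is finite. Distinct elements of $\Gamma$ lead to distinct labelled seeds with principal coefficients~\cite[Proposition~3.13]{FZ4}. By Theorem~\ref{growth}, $\Gamma$ has at most linear growth, so it is virtually cyclic~\cite{J}. (These groups are described explicitly in~\cite{GK}.)

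By Lemma~\ref{l_twist}, $\mu_j\mu_i$ belongs to $\Gamma$ and fixes $\y$. It has infinite order, because by Theorem~\ref{t_rk2} it has no periodic points over $\R_{>0}$. So it generates a subgroup of finite index.
\end{proof}

\subsection{Once-punctured annuli}

Cut a once-punctured annulus along the loop that is based at the puncture and separates the boundary components. Triangulate each of the two resulting annuli so that it contains a double arrow. These two arrows define two pairs $(\delta,F)$ in every seed.

\begin{theorem}\label{t_pann}
For this triangulation, $\y$ is admissible if and only if it has the annulus property at both double arrows. In an arbitrary seed, $\y$ is admissible if and only if~\eqref{dF} holds for both pairs $(\delta,F)$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{t_rk2}. The group $\PMod(S)\cong\Z^2$ is generated by the Dehn twists along the two boundary components. For each double arrow $i\Rightarrow j$, the sequence $\mu_j\mu_i$ realizes the square of the corresponding twist or its inverse. So Lemma~\ref{l_twist} and (T2) give sufficiency. For other seeds, apply Proposition~\ref{p_F}.
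\end{proof}

\begin{remark}\label{r_missing}
The coefficient of the loop at the puncture is unrestricted. In particular, the elementary lamination of this loop gives an admissible row, although it spirals into the puncture and is not peripheral. No closed curve crosses it. Thus once-punctured annuli are an exception to \cite[Theorems~3.2 and~8.2]{FeTu}.

This can be checked directly when each boundary component has one marked point. The quiver then consists of the triangles $0\to1\Rightarrow2\to0$ and $0\to3\Rightarrow4\to0$. Joining a frozen vertex to $0$ by one arrow gives $X_6$, which is mutation-finite. A correction to the result of~\cite{FeTu} on surfaces in the affine case appears in~\cite{RS}.
\end{remark}

\section{Diagrams from surfaces and orbifolds}\label{s_surf}

In this section $S$ is large, or a pair of pants, or an annulus with one orbifold point.

\subsection{Strips}

A side is {\em peripheral} if it is homotopic, with fixed endpoints and avoiding punctures and orbifold points, to a path in $\partial S$. Otherwise it is {\em essential}. A peripheral arc cuts off a polygon. For our $S$, pending arcs and sides of self-folded triangles are essential.

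If two sides of a triangle are peripheral, so is the third. In that case the triangle lies in the polygon cut off by one of its sides, since otherwise $S$ would be a disk. We call a triangle {\em inner} if it has no peripheral side, and {\em thin} if it has exactly one.

\begin{definition}\label{d_strip}
A {\em strip} of an ideal triangulation $T$ is a sequence of distinct essential arcs $e_1,\dots,e_m$, $m\ge1$, none of which is a folded side, such that $e_j$ separates faces $\Delta_{j-1}$ and $\Delta_j$ of $T$, where
\begin{itemize}
\item[--] $\Delta_0$ is an inner triangle;
\item[--] $\Delta_1,\dots,\Delta_{m-1}$ are thin triangles;
\item[--] $\Delta_m$ is an inner triangle or a monogon.
\end{itemize}
For $1\le j<m$, let $s_j$ be the peripheral side of $\Delta_j$, and let $\varepsilon_j=b^{\Delta_j}_{e_je_{j+1}}=\pm1$. The {\em strip conditions} on $\y$ are:
\begin{itemize}
\item[(s1)] $y_r=y_\ell$ for every self-folded triangle with sides $r,\ell$;
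\item[(s2)] $(y_{e_1}\cdots y_{e_{m-1}})^{\beta_{e_m}}\,y_{e_m}=1$ for every strip;
\item[(s3)] $(y_{e_1}\cdots y_{e_j})^{\varepsilon_j}\in N$ for every strip and $1\le j<m$.
\end{itemize}
\end{definition}

Every essential arc other than a folded side lies in exactly one strip, up to reversal. Indeed, follow thin triangles from the arc in both directions. If this chain closed up, $S$ would be an annulus with no other features. If it ended in two monogons, $S$ would be a disk with two orbifold points. Reversing a strip with two inner ends gives equivalent conditions.

\subsection{Construction of admissible tuples}

In this subsection, if $S$ is large then $\PP$ is assumed to be idempotent.

Choose an element $\lambda_s\in N$ for every boundary segment $s$. For a peripheral arc $e$, let $\lambda_e\in N$ be the sum of the $\lambda_s$ over the boundary segments it cuts off. For an essential arc put $\lambda_e=1$, with two exceptions:
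\begin{itemize}
\item[--] on a pair of pants, $\lambda_e=2$ if both ends of $e$ lie on the same boundary component;
\item[--] on an annulus with an orbifold point of type $(\alpha,\beta)$, we number the boundary components and put $\lambda_e=2^\alpha$ if both ends of $e$ lie on the second one.
\end{itemize}
Note that the two essential sides of a thin triangle have the same $\lambda$.

In the two exceptional cases we will use the following description of inner triangles. Contract each boundary component, together with its polygons, to a puncture, and collapse each strip to an arc. The inner triangles then form an ideal triangulation $\overline T$ of a sphere with three features. For a pair of pants, $\overline T$ consists either of two triangles on three distinct vertices or of two self-folded triangles, and a flip exchanges these two kinds. For the annulus, $\overline T$ has a single triangle, which is self-folded and has a pending loop.

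\begin{lemma}\label{l_ptol}
The elements $\lambda_e$ satisfy all Ptolemy relations~\eqref{ptol}.
\end{lemma}

\begin{proof}
{\bf Ordinary flips.} Number the corners of the quadrilateral cyclically. We need
$$\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}\oplus\lambda_{23}\lambda_{14}.$$
Call two corners equivalent if the side or diagonal joining them is peripheral. This is an equivalence relation. If a diagonal is peripheral, one of the two adjacent triangles lies in its polygon, so the classes are cyclic intervals. There are four cases, up to renumbering.

If there is one class, the quadrilateral lies in the polygon of one of its sides, say $14$. The relation is then $(a\oplus b)(b\oplus c)=ac\oplus b(a\oplus b\oplus c)$.

If the classes are $\{1,2,3\}$ and $\{4\}$, then $\lambda_{13}=\lambda_{12}\oplus\lambda_{23}$ and $\lambda_{14}=\lambda_{24}=\lambda_{34}$.

If $\{1,2\}$ is a class, then $\lambda_{13}=\lambda_{23}$ and $\lambda_{24}=\lambda_{14}$ are powers of $2$. The relation says that $\lambda_{12}\lambda_{34}/(\lambda_{23}\lambda_{14})\in N$. This holds by Lemma~\ref{l_N}, since $\lambda_{12}\in N$, and $\lambda_{34}$ is negligible or a power of $2$.

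If there are four classes, all triangles involved are inner. For large $S$ the relation is $1=1\oplus1$. For a pair of pants the flip is a flip of $\overline T$, and the relation is $1\cdot2=1\oplus1$. For the annulus this case does not occur.

\medskip\noindent
{\bf Flips of pending arcs.} Let the digon have sides $a,b$. If $a$ is peripheral, then $\lambda_k=\lambda_{k'}=\lambda_b$ and $\lambda_a/\lambda_b\in N$, so both sides of the relation equal $\lambda_b^2$. If $a$ and $b$ are essential, the relation reads $1=(1\oplus1)^{\alpha_k}$ for large $S$, and $1\cdot2^\alpha=(1\oplus1)^\alpha$ for the annulus.
\end{proof}

\begin{lemma}\label{l_param}
For any ideal triangulation $T$, the tuples~\eqref{cross} obtained from all choices of $\lambda_s\in N$ are exactly the solutions of the strip conditions.
\end{lemma}

\begin{proof}
Condition (s1) is built into~\eqref{cross}. Consider a strip. All its arcs have the same value $\lambda$, which is a power of $2$. Let $c$ and $c'$ be the factors contributed to~\eqref{cross} by $\Delta_0$ at $e_1$ and by $\Delta_m$ at $e_m$, before raising to the power $\beta$. For a monogon put $c'=1$.

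We claim that $cc'=1$. This is clear if all sides of inner triangles have $\lambda=1$. Otherwise the inner triangles are self-folded in $\overline T$. Such a triangle contributes $1$ at its loop. It contributes mutually inverse powers of $2$ at its other two sides, and these are the two ends of one strip.

A thin triangle $\Delta_j$ contributes $(\lambda_{s_j}/\lambda)^{\varepsilon_j}$ at $e_j$, and the inverse at $e_{j+1}$. Multiplying along the strip, we obtain (s2) and
\begin{equation}\label{partial}
y_{e_1}\cdots y_{e_j}=c\,(\lambda_{s_j}/\lambda)^{\varepsilon_j}\qquad(1\le j<m).
\end{equation}
This implies (s3).

Conversely, let $\y$ satisfy the strip conditions. Define $\lambda_{s_j}\in N$ by~\eqref{partial}. Then~\eqref{cross} holds on all essential arcs. It remains to work inwards through the polygons cut off by the sides $s_j$.

Let $e$ be a peripheral arc of $T$ such that $\lambda$ is already defined on the sides of the adjacent triangle outside its polygon. Let $a,b$ be the other two sides of the adjacent triangle inside. Equation~\eqref{cross} for $y_e$ prescribes the ratio $\rho=\lambda_a/\lambda_b$. Put $\lambda_a=\lambda_e\rho/(1\oplus\rho)$ and $\lambda_b=\lambda_e/(1\oplus\rho)$. Their sum is $\lambda_e$, so both are negligible. This process ends with the required values on the boundary segments.
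\end{proof}

The assignment $e\mapsto\lambda_e$ is invariant under $\PMod(S)$. So the two lemmas, with (T1)--(T3), give the following.

\begin{prop}\label{p_suff}
Under the assumption of this subsection, the strip conditions are preserved by flips of ideal triangulations, and they imply admissibility.
\end{prop}

It is therefore enough to prove necessity for one triangulation. We will always take a triangulation with exactly one thin triangle for each boundary component. For this, we enclose every component that has several marked points by a peripheral loop.

\subsection{Pairs of pants and annuli with an orbifold point}

\begin{theorem}\label{t_small}
Let $T$ be an ideal triangulation of a pair of pants or of an annulus with one orbifold point. Over any semifield, $\y$ is admissible for $B(T)$ if and only if it satisfies the strip conditions.
\end{theorem}

\begin{proof}
Let $\y$ be admissible. By Proposition~\ref{p_suff}, we may choose $T$.

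\medskip\noindent
{\bf Pair of pants.} Take $T$ with two inner triangles $(e_1,e_2,e_3)$ and $(f_1,f_2,f_3)$ and three strips $(e_i,f_i)$, placed symmetrically under rotation of order three. With suitable labels, the arrows between these arcs are $e_i\to f_i$, $e_i\to e_{i+1}$ and $f_{i+1}\to f_i$, for $i\in\Z_3$. Put $Y_i=y_{e_i}y_{f_i}$. Lemma~\ref{l_cycle}, applied to $e_i\to e_{i+1}\to f_{i+1}\to f_i$, gives $y_{e_i}\in N$ and $Y_iY_{i+1}=1$. Hence $Y_i^2=1$, and so $Y_i=1$. These are the strip conditions.

\medskip\noindent
{\bf Annulus.} Take two arcs $1,2$ joining the boundary components, a loop $3$ based at the second component and surrounding the first, and a pending arc $4$ outside this loop. After flipping $4$ if necessary, the arrows are $1\Rightarrow2\to3\to1$ and $3\to4$, with $b_{34}=\beta$ and $b_{43}=-\alpha$. The strips are $(1,2)$ and $(3,4)$. The conditions for the first strip are the annulus property, so they hold.

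Apply $\mu_3$ and then $\mu_4$. The first three vertices now span the cycle $1\to2\to3$, $1\to3$. With $v=y_4y_3^\beta(1\oplus y_3)^{-\beta}$, their coefficients are
$$\frac{y_1y_3}{1\oplus y_3},\qquad y_2(1\oplus y_3)(1\oplus v)^\alpha,\qquad \frac{v^\alpha}{y_3(1\oplus v)^\alpha}.$$
Since $y_1y_2=1$, Lemma~\ref{l_cycle} gives $v^\alpha=1$ and $y_3(1\oplus v)^\alpha\in N$. Therefore $y_3\in N$ and $y_3^\beta y_4=v=1$, as required.
\end{proof}

\subsection{Large surfaces and orbifolds}

\begin{theorem}\label{t_large}
Let $T$ be an ideal triangulation of a large $S$. Then $\y$ is admissible for $B(T)$ if and only if $\PP$ is idempotent and $\y$ satisfies the strip conditions.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{p_suff}. Let $\y$ be admissible. The use of Dehn twists in the first step below, and the construction of an annulus in the last, follow \cite[Sections~3 and~10]{FeTu}.

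\medskip\noindent
{\bf The lamination of a tropical tuple.} Suppose first that $\PP=\Trop(t)$ and $y_j=t^{a_j}$. Turn the orbifold points into punctures and the monogons into self-folded triangles. This gives a large surface $\widehat S$ with a triangulation $\widehat T$. Put $\hat a_j=2a_j/\beta_j$, and give each new folded side the same value as its loop.

Since $b_{kj}=\alpha_k\beta_j\hat b_{kj}$, formula~\eqref{mut} shows that this construction commutes with flips. Here the flip of a pending arc corresponds to the two commuting tagged flips at the sides of its self-folded triangle. By (T4), the lamination $L$ with shear coordinates $\hat a$ has a finite orbit under $\PMod(\widehat S)$.

If $L$ crossed a simple closed curve essentially, the powers of the Dehn twist along that curve would give infinitely many laminations. So it crosses none. As $\widehat S$ is large, it is filled by finitely many simple closed curves: their complement consists of disks, once-punctured disks and collars of boundary components (see~\cite{FaM}). A curve of a lamination cannot lie in a region of the first two kinds. Hence all curves of $L$ lie in collars of the boundary.

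\medskip\noindent
{\bf Its shear coordinates.} Choose $T$ with one thin triangle per boundary component. Fix a component. Let $\Delta$ be its thin triangle, and let $s$ be the peripheral side of $\Delta$, with both ends at a marked point $p$.

A non-closed curve of $L$ in this collar meets essential arcs only while turning around $p$, from one end of $s$ to the other. So it contributes nothing to their shear coordinates. The closed curve in the collar turns around $p$ in the same way, and then crosses $\Delta$ turning in the opposite direction. It contributes $b^\Delta_{se}$ at each of the two essential sides $e$ of $\Delta$, and its other crossings contribute nothing. (The sign depends only on the oriented local picture. On an annulus it agrees with Theorem~\ref{t_rk2}.)

No curve of $L$ spirals, so (s1) holds. Along a strip, for $j<m$, the sum $\hat a_{e_1}+\dots+\hat a_{e_j}$ is $\varepsilon_j$ times the number of closed curves of $L$ parallel to $s_j$. For $j=m$ the sum is zero. This gives (s2) and (s3).

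By Proposition~\ref{p_suff}, admissible tuples over $\Trop(t)$ satisfy the strip conditions for every $T$. Each of these conditions is an equation between subtraction-free expressions. By Lemma~\ref{l_transfer}, they hold for admissible tuples over every idempotent semifield.

\medskip\noindent
{\bf The semifield is idempotent.} Now let $\PP$ be arbitrary. It suffices to find a triangulation with an arrow $i\to j$ of weight $4$ such that $i$ alone is a strip. Indeed, $y_i\in N$ by Theorem~\ref{t_rk2}, while the image of $y_i$ in $\overline\PP$ is $1$ by (s2). So~\eqref{idem} applies.

If $S$ has at least two orbifold points, take a triangle with two pending sides $i,j$. It is inner, since $S$ is not a disk with two orbifold points.

Otherwise choose a simple closed curve $C$. If the genus is positive, let $C$ be non-separating. In genus zero, let $C$ have at least two features on each side. Then both sides of $C$ can be joined to marked points by paths with disjoint interiors. Pushing two copies of $C$ along these paths gives two loops that bound an annulus with one marked point on each side. Triangulate this annulus by arcs $i\Rightarrow j$, and extend to a triangulation of $S$. The two loops are essential because $C$ is not parallel to the boundary. The arcs $i,j$ are essential because each crosses $C$ exactly once. So both triangles adjacent to $i$ are inner.
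\end{proof}

\section{Exceptional mutation classes}\label{s_exc}

The quiver $X_7$ consists of the triangles
$$0\to1\Rightarrow2\to0,\qquad 0\to3\Rightarrow4\to0,\qquad 0\to5\Rightarrow6\to0,$$
and $X_6$ is obtained by deleting vertex $6$. Both are mutation-finite~\cite{DO}. Freezing vertex $6$ therefore gives an admissible row $(a_0,\dots,a_5)=(1,0,0,0,0,-2)$ for $X_6$. For the other quivers in the class we define $(a_j)$ by mutating this row. The case $\PP=\Trop(t)$ of the next theorem is in \cite[Section~6]{FeTu}.

\begin{theorem}\label{t_x6}
For $B$ of type $X_6$, a tuple $\y$ is admissible if and only if $\PP$ is idempotent and $y_j=p^{a_j}$ for some $p\in N$.
\end{theorem}

\begin{proof}
If $\PP$ is idempotent and $p\in N$, then $t\mapsto p$ defines a homomorphism $\Trop(t)\to\PP$. This proves sufficiency, and reduces necessity to the quiver above.

Let $\y$ be admissible. The annulus property gives $y_1=y_2^{-1}\in N$ and $y_3=y_4^{-1}\in N$. After $\mu_0$, the vertices $2,3,4,5$ span the cycle $2\to3\to4\to5$, $2\to5$. Lemma~\ref{l_cycle} gives
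$$y_2(1\oplus y_0)\in N,\qquad y_0^2y_2y_3y_4y_5=1.$$
Multiplying the first element by $y_1$, we get $1\oplus y_0\in N$. So $\PP$ is idempotent and $y_0\in N$. The first condition also gives $y_2\in N$, so $y_1=y_2=1$ by Lemma~\ref{l_N}(d). By symmetry $y_3=y_4=1$, and hence $y_5=y_0^{-2}$.
\end{proof}

\begin{theorem}\label{t_rest}
For $B$ of type $X_7$ or of extended affine type, $\y$ is admissible if and only if $\PP$ is idempotent and $\y=(1,\dots,1)$.
\end{theorem}

\begin{proof}
Over an idempotent semifield, mutations preserve $(1,\dots,1)$. Conversely, let $\y$ be admissible. For $X_7$, apply Theorem~\ref{t_x6} to the three subquivers obtained by deleting $2$, $4$ or $6$. It shows that $\PP$ is idempotent, that $y_1=\dots=y_6=1$, and that $y_0^2=1$.

For extended affine types, no non-zero coefficient row is admissible \cite[Sections~5 and~9.5]{FeTu}. Pass to a seed with an arrow $i\to j$ of weight $4$. Then $y_i\in N$, and its image in $\overline\PP$ is $1$ by Lemma~\ref{l_transfer}. By~\eqref{idem}, $\PP$ is idempotent. Lemma~\ref{l_transfer} now applies to $\PP$ itself and gives $\y=(1,\dots,1)$.
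\end{proof}

\section{Monomial conditions and growth}\label{s_cor}

By the classification in Section~\ref{s_back}, Theorems~\ref{t_rk2}, \ref{t_aff}, \ref{t_pann}, \ref{t_small}, \ref{t_large}, \ref{t_x6} and~\ref{t_rest} cover all mutation-finite matrices with connected diagram that are not of finite type. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{c_mon}]
Idempotency of $\PP$ is the condition $\y^0\in N$. The strip conditions have the required form, and conditions~\eqref{dF} are equivalent to~\eqref{mon}. In type $X_6$, mutation preserves the greatest common divisor of a coefficient row, so there is $e\in\Z^n$ with $\sum a_je_j=1$. Apart from idempotency, the conditions become $\y^e\in N$ and $y_j=(\y^e)^{a_j}$. The statement on products follows from Lemma~\ref{l_N}(a). Over $\Trop(t)$, all conditions are homogeneous linear equations and inequalities.
\end{proof}

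\begin{proof}[Proof of Corollary~\ref{c_growth}]
An admissible tuple over a non-idempotent semifield can exist only in cases (1)--(4) of Theorem~\ref{main}. By Theorem~\ref{growth}, these are exactly the cases of polynomial growth. Conversely, in each of them an admissible tuple exists as soon as $N\ne\varnothing$, by Theorems~\ref{t_aff} and~\ref{t_pann}, Lemma~\ref{l_param} and Proposition~\ref{p_suff}. So one can take the semifield of leading terms.
\end{proof}

\end{document}
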